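# All potentials with a polynomial first integral for cosmological scalar field evolution in a background-dominated expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every smooth potential $V(\phi)$ for which a scalar field, in a universe dominated by a fluid with constant equation of state parameter $-1<w_B\le1$, has a first integral polynomial in $\dot\phi$. The degree is arbitrary, as is the dependence of the coefficients on $\phi$ and $t$. Any such integral reduces the general solution to quadratures. We prove that $V$ must be at most quadratic, an exponential (for $w_B=1$ only), or a single power of $\phi$. The allowed powers are the two families found by Scherrer and six isolated cases, all with $w_B\le-1/7$, whose integrals we give explicitly. In particular, the known catalog for matter, radiation and stiff backgrounds is complete within this class.

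## I. Introduction

Scalar fields that are subdominant for long periods occur in models of quintessence [1,2] and of early dark energy [3]. While a fluid with constant $w_B>-1$ drives the expansion, such a field obeys

$$\ddot\phi+\frac{2}{1+w_B}\frac{\dot\phi}{t}+V'(\phi)=0. \tag{1}$$

Scherrer [4] asked when the general solution of Eq. (1) can be found. Beyond the cases in which the equation is linear, he obtained it for two families of power laws and for the exponential potential with $w_B=1$. Each solution follows from a first integral quadratic in $\dot\phi$. He left open whether more complicated potentials can be solved. Hu and Scherrer [5] later treated $w_B=-1$. Neither paper proves that its list is exhaustive.

The related mathematical work restricts either the integral or the potential. Quadratic integrals and Noether point symmetries have been classified [6–8]. For power laws, Eq. (1) is an Emden–Fowler equation, whose known solvable cases are tabulated in Ref. [9]. It then reduces to a planar system, to which the classifications of Refs. [10,11] are relevant. For potentials with unrestricted time dependence there are large integrable families [12], so there is no general reason to expect a short list.

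Here we leave both the potential and the degree of the integral arbitrary. The main new result is that a polynomial first integral forces a nonquadratic potential to be a pure power or an exponential. The proof rests on two linear differential equations. The behavior of the integral at early times gives one for $V$, and its behavior at late times gives one for the inverse function of $V$. Very few functions satisfy both.

Section II states the result, and Sec. III derives the two linear equations. We treat power laws in Sec. IV, general potentials with $w_B<1$ in Sec. V, and the stiff background in Sec. VI. Section VII discusses the consequences.

## II. Equation of motion and first integrals

Define

$$k=\frac{2}{1+w_B},\qquad h=k-1,\qquad s=\frac{3+w_B}{1-w_B}=1+\frac2h. \tag{2}$$

For $w_B<1$ we have $h>0$ and $s>1$. Matter has $s=3$ and radiation has $s=5$. With $v=\dot\phi$ and $E=v^2/2+V$, the time derivative along solutions is

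$$D=\partial_t+G-\frac kt\Lambda,\qquad G=v\partial_\phi-V'\partial_v,\qquad \Lambda=v\partial_v. \tag{3}$$

A *polynomial first integral* is a nonconstant function

$$I=\sum_{j=0}^N a_j(\phi,t)\,v^j,\qquad DI=0. \tag{4}$$

Its coefficients are smooth, possibly complex, functions on a product of open intervals with $t>0$.

**Theorem.** Let $-1<w_B\le1$, and let $V$ be real and smooth on an open interval. Equation (1) has a polynomial first integral if and only if, up to a translation and reflection of $\phi$ and a constant added to $V$, one of the following holds.

1. $V$ is a polynomial of degree at most two.
2. $w_B=1$ and $V=V_0e^{-\lambda\phi}$.
3. $w_B<1$ and $V=V_0\phi^n$, with $n=2s$ or $n=s-1$.
4. $V=V_0\phi^n$, and $(w_B,n)$ is one of

$$\left(-\tfrac17,\tfrac12\right),\ \left(-\tfrac15,-\tfrac23\right),\ \left(-\tfrac25,3\right),\ \left(-\tfrac7{13},-\tfrac25\right),\ \left(-\tfrac57,-\tfrac23\right),\ \left(-\tfrac{13}{15},3\right).$$

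Items 1–3 are the catalog of Ref. [4], where the two families in item 3 are called Cases A and B. The equations in item 4 do not appear there, but they are among the solvable Emden–Fowler equations of Ref. [9]. Our claim of novelty concerns the completeness of the list over all potentials.

One integral yields the general solution by Jacobi's method. Solve $I=C_1$ locally for $v(\phi,t,C_1)$. The form $t^k(v\,d\phi-E\,dt)$ is then closed. If $S$ is its primitive, the solutions are $\partial S/\partial C_1=C_2$.

In item 1 the equation of motion is linear and has integrals linear in $v$. The other integrals are given in Secs. IV B and VI. The rest of the paper proves necessity, assuming that $V$ is not constant.

## III. Early- and late-time behavior

### A. Time dependence of the integrals

Fix $N$ such that an integral (4) exists. The coefficient of $v^j$ in $DI=0$ gives

$$\partial_\phi a_{j-1}=(kj/t-\partial_t)a_j+(j+1)V'a_{j+1}.$$

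Let $W_{N+1}=0$, let $W_N$ be the constants, and let $W_{j-1}$ consist of all primitives of $W_j+V'W_{j+1}$. By downward induction, $a_j(\cdot,t)\in W_j$. Thus $I(t)$ lies in the fixed finite-dimensional space $W=\bigoplus_jW_jv^j$.

If $\pi$ projects $W+GW$ onto $W$, then $DI=0$ is equivalent to

$$\frac{dI}{dt}=\left(\frac{k\Lambda}{t}-\pi G\right)I,\qquad (1-\pi)GI=0. \tag{5}$$

Every integral therefore continues analytically to $t\ne0$ and has a convergent Frobenius expansion at $t=0$.

The values at time $t$ of all solutions of Eq. (5) form a subspace $\mathcal M_t\subset W$. It is cut out by the constraint in Eq. (5) and its successive time derivatives, which are linear conditions polynomial in $1/t$. We can therefore choose a basis $e_i(t)$ that is rational in $t$ and remains finite and independent at $t=\infty$.

Then $De_i=\sum_je_jT_{ji}(t)$, where $T$ is holomorphic at infinity and $T(\infty)$ represents $G$ on the span of the $e_i(\infty)$. There are three possibilities.

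- **(a)** $T(\infty)=0$. Infinity is a regular singular point, so all the Frobenius expansions terminate.
- **(b)** $T(\infty)$ is nonzero and nilpotent. Some $Q\in W$ has $GQ\ne0$ and $G^2Q=0$.
- **(c)** Some nonzero $Q\in W$ has $GQ=\mu Q$ with $\mu\neq0$.

### B. Early times

In the variables $(\phi,z,t)$, with $z=tv$,

$$tD=t\partial_t+z\partial_\phi-hz\partial_z-t^2V'\partial_z. \tag{6}$$

A leading term $t^\beta R_0$ of an integral must obey $(\beta+z\partial_\phi-hz\partial_z)R_0=0$. Solving in ascending powers of $z$, and requiring that the result terminate, gives

$$\beta=hd,\quad R_0=z^d\,c(\phi+z/h)\quad(h>0);\qquad \beta=0,\quad R_0=c(z)\quad(h=0). \tag{7}$$

Here $d\ge0$ is an integer and $c$ is a polynomial, whose degree we call $a$. For $h=0$ we set $d=0$.

Equation (6) couples only powers of $t$ that differ by two, so we may keep a single class of exponents modulo 2. The coefficient of the highest power of $\ln t$ is then conserved. If logarithms occur, this coefficient is not a constant. Otherwise the next coefficient $R$ would satisfy $tDR=\text{const}\ne0$. By Eq. (7), $R$ has no negative powers of $t$, and the equation at order $t^0$ fails at $z=0$.

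After subtracting a constant, we thus have an integral

$$I=t^{hd}\sum_{l\ge0}t^{2l}R_l(\phi,z),\qquad a+d>0. \tag{8}$$

For $h>0$ the next order is $(hd+2+z\partial_\phi-hz\partial_z)R_1=V'\partial_zR_0$. It excludes powers of $z$ below $z^{d-1}$. Writing $hR_1=z^{d-1}\sum_{i\ge0}\rho_i(\phi)(z/h)^i$ and $\rho_{-1}=0$, we obtain

$$(s-i)\rho_i+\rho_{i-1}'=(d+i)\,V'c^{(i)}/i!. \tag{9}$$

### C. Late times

On a subinterval where $V'\ne0$, put $u=V(\phi)$ and let $\phi=X(u)$ be the inverse function. Any polynomial in $v$ can be written $p+vq$, where $p$ and $q$ are polynomials in $E$ with coefficients depending on $u$. If $q=\sum_i\rho_i(u)(E-u)^i$, then

$$G(p+vq)=V'\Big\{v\,\partial_up+2\sum_i\big[(-\tfrac12-i)\rho_i+\rho_{i-1}'\big](E-u)^i\Big\}. \tag{10}$$

In particular, the kernel of $G$ consists of the polynomials in $E$.

In case (a), the sum (8) is finite, and we order it as $I=t^\alpha P_0+t^{\alpha-1}P_1+\cdots$ with $P_j=P_j(\phi,v)$. Then $P_0=P(E)$ is a polynomial, say of degree $m$, and

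$$GP_1=(\gamma\Lambda-\alpha)P(E) \tag{11}$$

with $\gamma=k$. Comparison with Eqs. (7) and (8) shows that, for some integer $l\ge0$,

$$\alpha=hd+2l+2m,\qquad \alpha\ge hd+a+d>0. \tag{12}$$

In case (b), Eq. (11) holds with $P_1=Q$, $\gamma=0$ and $\alpha=-1$.

In both cases, Eqs. (10) and (11) give

$$(-\tfrac12-i)\rho_i+\rho_{i-1}'=(-\tfrac\alpha2+\gamma i)\,X'P^{(i)}/i!. \tag{13}$$

Let the distinct zeros $E_i$ of $P$ have multiplicities $m_i$, and define

$$\theta_i=\gamma m_i/\alpha,\qquad \theta=\sum_i\theta_i=\gamma m/\alpha. \tag{14}$$

The $\theta_i$ are positive in case (a) and zero in case (b).

In case (c) we can find $X$ directly. The leading coefficient of $Q$ is constant, and $Q(\phi,v)Q(\phi,-v)$ is annihilated by $G$. Hence $Q\propto\prod_j(v-v_j)$, with $v_j^2=2(E_j-u)$ for constants $E_j$. Since $G(v-v_j)=(V'/v_j)(v-v_j)$, we have $\mu X'=\sum_j1/v_j$. Therefore

$$X=\phi_0+\sum_j b_j\sqrt{u-E_j}. \tag{15}$$

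On some branch, $V$ is thus a Laurent series in $1/\phi$ with a double pole at infinity.

### D. Linear equations for the potential and its inverse

Equations (9) and (13) have the common form

$$(\sigma-i)\rho_i+\rho_{i-1}'=(\delta+\gamma i)f'c^{(i)}/i!, \tag{16}$$

with only finitely many $\rho_i$ nonzero. For $f=V$ we have $(\sigma,\delta,\gamma)=(s,d,1)$. For $f=X$ we have $\sigma=-1/2$, $\delta=-\alpha/2$ and $c=P$.

Apply $(-1)^i\sigma(\sigma-1)\cdots(\sigma-i+1)\partial^{M-i}$ to Eq. (16) and sum over $0\le i\le M$. The left side telescopes to $(-1)^M\sigma(\sigma-1)\cdots(\sigma-M)\rho_M$. Hence, for all large $M$,

$$L_Mf\equiv\sum_i(-1)^i\binom\sigma i(\delta+\gamma i)\,\partial^{M-i}\big(c^{(i)}f'\big)=0. \tag{17}$$

This equation is of Jordan–Pochhammer type [13].

Define fractional derivatives of powers by $\partial^\sigma y^\nu=\Gamma(\nu+1)y^{\nu-\sigma}/\Gamma(\nu+1-\sigma)$. The commutation rule $c\,\partial^\sigma=\sum_i(-1)^i\binom\sigma i\partial^{\sigma-i}c^{(i)}$ gives

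$$L_M=\partial^{M-\sigma}(\delta c\,\partial-\gamma\sigma c')\,\partial^\sigma.$$

Expanding $c=\sum_bc_by^b$ about any point, we find

$$L_My^\nu=\sum_bc_b\,\frac{\Gamma(\nu+1)}{\Gamma(\nu+b-M)}\,\chi_b(\nu)\,y^{\nu+b-M-1}, \tag{18}$$

$$\chi_0=\delta,\qquad \chi_b(\nu)=[\delta(\nu-\sigma)-\gamma\sigma b]\prod_{j=1}^{b-1}(\nu-\sigma+j).$$

The ratio of gamma functions is the polynomial $\nu(\nu-1)\cdots(\nu+b-M)$, so Eq. (18) holds for every $\nu$.

It follows that Eq. (17) is Fuchsian. Its finite singular points are zeros of $c$, or of $c'$ when $\delta=0$. Near any point, each branch of $f$ is a convergent sum of terms $y^\nu\ln^py$, where $y$ is the displacement from the point. At infinity, $y$ is the variable itself.

We call such a term a *Taylor term* if $p=0$ and $\nu=0,1,2,\dots$. The *dominant* term of a set has the lowest exponent at a finite point, or the highest at infinity, and then the largest $p$. Below, $K$ denotes any function holomorphic at zero.

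**Lemma 1.** In the statements about $V$, assume that $s$ is not an integer.

(i) In each class of exponents modulo 1, the dominant non-Taylor term has one of the following exponents. It has no logarithm unless that exponent is an integer.

| Function | At a finite point | At infinity |
|---|---|---|
| $V$ | $s-j$ or $s+sb/d$ | $s-j$ or $s+sa/d$ |
| $X$ | $-\frac12-j$ or $\theta_i-\frac12$ | $-\frac12-j$ or $\theta-\frac12$ |

Here $j\ge1$ is an integer and $b$ is the multiplicity of the zero of $c$. The entries containing $d$ are absent if $d=0$.

(ii) A branch of $V$ that is bounded at infinity has the form $\text{const}+\phi^{s-j}K(1/\phi)$.

(iii) Either some branch of $V$ grows at least as fast as $\phi^s$ at infinity, or

$$V=\text{polynomial}+\sum_if_i,\qquad f_i=\sum_{j\ge1}c_{ij}(\phi-\phi_i)^{s-j}, \tag{19}$$

with finite sums and distinct points $\phi_i$.

*Proof.* (i) Take $M$ large. At a finite point, $L_M$ maps Taylor terms to Taylor terms. At infinity it annihilates the polynomial part.

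Let $b$ be the lowest contributing index in Eq. (18), or the highest one at infinity. The dominant non-Taylor term produces a nonzero multiple of $\chi_b(\nu)y^{\nu+b-M-1}$, possibly times a power of $\ln y$, and nothing can cancel it. For logarithmic terms this follows by differentiating Eq. (18) in $\nu$. Thus $\chi_b(\nu)=0$, which gives the table. For noninteger $\nu$, a logarithm would require a double root of $\chi_b$, and all its roots are simple.

(ii) Let $1\le j<a$. Since $\chi_b(s-j)=0$ for $b>j$, the expression $L_M\phi^{s-j}$ contains only exponents at most $s-M-1$. These can be cancelled successively by adding powers $\phi^{s-j'}$ with $j'\ge a$, for which $\chi_a\ne0$. Each root $s-j$ of $\chi_a$ therefore starts a formal solution free of logarithms. Subtracting these from a bounded branch leaves a constant, by (i).

(iii) At a singular point $\phi_i$ with lowest index $b$, each $(\phi-\phi_i)^{s-j}$ with $j<b$ is an exact solution, by Eq. (18). Join a base point to the $\phi_i$ by disjoint arcs, and subtract these solutions to remove the exponents $s-j$ at the end of each arc. If the remainder $g$ is holomorphic at all the endpoints, it is single valued and entire, and hence a polynomial.

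Otherwise $d>0$, and at some $\phi_i$ the non-Taylor part of $g$ begins at the exponent $s+sb/d$. Let $\Phi=\sum\Phi_\nu y^\nu$ be the coefficient of the highest power of $\ln y$ in that part. It is a linear combination of branches of $g$. Equation (18), or its $\nu$ derivative for integer exponents, gives

$$\sum_{\nu+b\ \text{fixed}}c_b\,\Gamma(\nu+1)\chi_b(\nu)\Phi_\nu=0.$$

This recurrence says that $(dc\,\partial-sc')\partial^s\Phi=0$. Therefore

$$\Phi\propto\int_{\phi_i}^\phi(\phi-\xi)^{s-1}c(\xi)^{s/d}\,d\xi,$$

which grows as $\phi^{s+sa/d}$ along a ray avoiding the other zeros of $c$. The subtracted terms grow no faster than $\phi^{s-1}$, so some branch of $V$ must supply this growth. ∎

For integer $s$, the telescoping sum vanishes already at $M=s$. It gives $(dc\,\partial-sc')V^{(s)}=0$, so

$$V^{(s)}=C\,c^{s/d}\quad(d>0),\qquad V^{(s)}=0\quad(d=0). \tag{20}$$

Statement (iii) then holds with no $f_i$.

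For either kind of $s$, smoothness excludes non-Taylor terms on the original real interval. So $V$ is analytic there, and it suffices to identify it on a subinterval.

## IV. Power-law potentials

### A. Particular solutions

Let $w_B<1$ and $V=V_0\phi^n$, with $n\ne0,1,2$. The variables $A=tv/\phi$ and $B=t^2V'/\phi$ satisfy

$$t\dot A=-A(A+h)-B,\qquad t\dot B=B\,[2+(n-2)A]. \tag{21}$$

The particular solution $\phi\propto t^q$ of Refs. [1,2], with $q=2/(2-n)$, is the fixed point $A=q$, $B=-q(q+h)$. The linearization there has trace $-(2q+h)$ and determinant $2(q+h)$. Its discriminant is

$$\Delta=h^2-4(2-q)(h+q). \tag{22}$$

### B. Exact solutions

Consider integrals of the form

$$I=t^{hd}\phi^{a+d}R(A,B),\qquad R(A,0)\propto A^d(A+h)^a, \tag{23}$$

where $R$ is a polynomial and $a+d>0$. Section V will show that no other form need be considered. The condition $DI=0$ becomes

$$t\dot R=-[hd+(a+d)A]\,R. \tag{24}$$

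With $Y=A+h$, the following polynomials solve it.

| $w_B$ | $s$ | $n$ | $(a,d)$ | $R$ |
|---|---|---|---|---|
| any | any | $2s$ | $(1,1)$ | $AY+2B/n$ |
| any | any | $s-1$ | $(2,0)$ | $Y^2+2B/n$ |
| $-\frac17$ | $\frac52$ | $\frac12$ | $(3,0)$ | $Y^3+6YB-\frac{16}3B+\frac32B^2$ |
| $-\frac15$ | $\frac73$ | $-\frac23$ | $(4,0)$ | $Y^4-6Y^2B+54YB-\frac{243}4B+9B^2$ |
| $-\frac25$ | $\frac{13}7$ | $3$ | $(1,0)$ | $8Y+9Y^2B-18YB-3B+6B^2$ |
| $-\frac7{13}$ | $\frac85$ | $-\frac25$ | $(6,0)$ | $Y^6-15Y^4B+\frac{250}3Y^3B+75Y^2B^2-1250YB^2+\frac{31250}9B^2-125B^3$ |
| $-\frac57$ | $\frac43$ | $-\frac23$ | $(4,0)$ | $Y^4-6Y^2B+108YB+9B^2$ |
| $-\frac{13}{15}$ | $\frac87$ | $3$ | $(0,1)$ | $576A-3A^2B-36AB+36B-2B^2$ |

Each row can be checked by substitution in Eq. (24). For $d=0$ it is convenient to use

$$\Big(t\frac d{dt}+aA\Big)Y^jB^l=eY^{j+1}B^l+(2l-he)Y^jB^l-jY^{j-1}B^{l+1},$$

where $e=a-j+(n-2)l$. The first two rows are the integrals of Ref. [4].

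### C. Completeness of the exponents

We now show that an integral (23) exists only for the tabulated pairs $(s,n)$. We allow $V_0$ to be complex, and rescale $t$ to set it to one.

The integral is a finite sum, so the formulas of case (a) apply, with $c\propto\phi^a$ and $P\propto E^m$. Equation (18), applied to $V$, leaves three alternatives:

$$n\in\{3,4,\dots\},\qquad\text{or}\qquad dn=s(a+d),\qquad\text{or}\qquad n=s-j,\quad 1\le j<a. \tag{25}$$

Now apply it to $X=u^{1/n}$. Either $m\ge1$ and $\theta=1/2+1/n$, or $n=1/r$ with integer $r\ge2$, or $n=-2/r$ with odd $r\ge3$.

**The case $\theta=1/2+1/n$.** Matching the term $t^\alpha E^m$ to Eq. (23) gives $2m=a+d+(n-2)l$. Equation (12) then implies $nl\ge0$. Substituting both relations in $km/\alpha=1/2+1/n$ gives

$$(s+1)d-(n-s+1)a=nl(n-2s). \tag{26}$$

If $dn=s(a+d)$, then $n\ge s$, and Eq. (26) factors as $(n-2s)[nl+d(n+1)/s]=0$. Hence $n=2s$.

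If $n=s-j$, Eq. (26) reads $(s+1)d+(j-1)a=-nl(s+j)$. The left side is nonnegative and the right side is nonpositive. Hence $j=1$.

If $n\ge3$ is an integer, the elements of $W$ are polynomials in $\phi$ and $v$. Expand formally

$$I^{1/m}\propto t^\beta(E+Q_1/t+Q_2/t^2+\cdots),\qquad \beta=\frac\alpha m=\frac{2kn}{n+2}.$$

The $Q_j$ are polynomials in $\phi$, $v$ and $1/E$, and they obey $GQ_{j+1}=(k\Lambda+j-\beta)Q_j$. Give $\phi$ weight 1 and $v$ weight $n/2$. Then $Q_j$ has weight $n+j(1-n/2)$, which excludes any added power of $E$ in the steps below. We find

$$Q_1=\frac\beta n\phi v,\qquad Q_2=\frac{\beta(k+1-\beta)}{2n}\phi^2,\qquad GQ_3=(2-\beta)Q_2.$$

A monomial $\phi^i$ can lie in the image of $G$ only if $\oint\phi^id\phi/v$ vanishes on every cycle of the complex curve $E=1$. For a cycle around the turning points $1$ and $\omega=e^{2\pi\mathrm i/n}$, this integral is a nonzero multiple of $1-\omega^{i+1}$. So $n$ must divide $i+1$.

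Consequently $\beta=k+1$, or $\beta=2$, or $n=3$. The first two conditions give $n=2s$ and $n=s-1$. If neither holds, then $n=3$ and $Q_3$ is a nonzero multiple of $v$. It follows that $Q_4\propto(k+3-\beta)\phi$ and $GQ_5=(4-\beta)Q_4$. Since $\phi$ is not in the image of $G$, the number $\beta=6k/5$ equals $4$ or $k+3$. These values give $w_B=-2/5$ and $-13/15$.

**The cases $n=1/r$ and $n=-2/r$.** Here $n<1$, so Eq. (25) requires $n=s-j$ and $a\ge2$. We may take $j\ge2$, since $j=1$ is already in the table.

We may also take $R$ irreducible. Indeed, each irreducible factor $\tilde R$ divides $t\,d\tilde R/dt$. Counting $A$ with weight 1 and $B$ with weight 2 shows that the quotient is linear in $A$ and independent of $B$. Thus $\tilde R$, multiplied by powers of $t$ and $\phi$, is an integral. By Eq. (7) it again has the form (23).

For $n=1/r$ we have $h<2$ and $q\le4/3$, so $\Delta<0$. For $n=-2/r$ we have $q<1$ and $h<4$, so again $\Delta<0$. The only exception is $(j,r)=(2,3)$, which is already in the table.

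The fixed point therefore has nonreal conjugate eigenvalues with negative real part. By Poincaré's theorem, the flow is linear in suitable analytic coordinates $\xi,\eta$. Equation (24) then makes $R$ a nonvanishing function times $\xi^i\eta^{i'}$, and this monomial has eigenvalue $-[hd+(a+d)q]$.

That number is real and nonzero, so $i=i'\ge1$. An irreducible polynomial has no repeated local factors, so $i=1$. Comparison with the trace gives

$$hd+(a+d)q=2q+h.$$

Since $a\ge2$, it follows that $d=0$ and that $a-2=(2-n)/(s-1)$ is an integer. For the two types of $n$, this ratio is respectively

$$\frac{2r-1}{(j-1)r+1}\qquad\text{and}\qquad\frac{2r+2}{(j-1)r-2}.$$

The first is an integer only for $(j,r)=(2,2)$. The second is an integer only for $(2,3)$, $(2,5)$ and $(3,3)$. These are the four remaining rows of the table.

Let $\mathcal L$ denote the set consisting of $1$, $2$ and the exponents tabulated for the given $s$.

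## V. General potentials

### A. Local exponents

Take $w_B<1$. Case (c) is immediate. There $V$ is a Laurent series with a double pole at infinity. Negative integer powers are excluded by Lemma 1(i), or by Eq. (20) for integer $s$. So $V$ is quadratic.

In cases (a) and (b), both $V$ and $X$ satisfy Fuchsian equations, and their analytic continuations remain inverse to each other. Consider any branch of $V$ near a complex point or near infinity. Its dominant nonconstant term is a pure power $Cy^n$. A logarithm could occur only for a positive integer $n$, and the inverse would then contain a negative power of a logarithm, which is impossible for $X$. We call $n$ a *local exponent* of $V$.

The next lemma uses the leading-term method familiar from Refs. [14,15].

**Lemma 2.** In case (a), every local exponent belongs to $\mathcal L$. In case (b), every local exponent $n<2$ at a finite point belongs to $\mathcal L$.

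*Proof.* Suppose $n\ne1,2$. At a finite point, give $y$ and $z$ weight 1 and give $t$ weight $1-n/2$. At infinity, reverse all three signs. The weight-zero part of the operator (6) is the operator for the potential $Cy^n$, and the remainder has positive weight.

The coefficients in Eq. (8) lie in a finite-dimensional space of iterated integrals of $V$. They therefore have expansions in $y^\nu\ln^py$ whose weights are uniformly bounded below. Remove the constant term of $I$. What remains has a finite part of lowest weight, because either the sum (8) is finite or $t$ has positive weight. This part is a nonconstant integral for $Cy^n$.

Its coefficient of the highest power of $\ln y$ is also conserved. If logarithms occur and this coefficient is constant, we obtain an integral equal to $\ln y$ plus terms free of logarithms. Its term of order $t^0$ contradicts Eq. (7).

Hence there is a nonconstant integral of a single weight and without logarithms. By Eqs. (7) and (8) it has the form (23), and Sec. IV C applies. ∎

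We will also use three facts about a finite singular point $E_i$ of $X$.

- If a branch of $X$ is unbounded there, then $V$ has a negative local exponent at infinity.
- If all branches are bounded there, then $\theta_i>1/2$, by Lemma 1(i).
- If $E_i$ is the only finite singular point, then $X$ is a finite sum of terms $(u-E_i)^\nu\ln^p(u-E_i)$, because its growth is at most polynomial at $E_i$ and at infinity.

### B. Growth faster than linear

Suppose that some branch of $V$ has local exponent $n>1$ at infinity. Lemma 1(i), applied to $X\sim u^{1/n}$, gives

$$\theta=\frac12+\frac1n<\frac32. \tag{27}$$

Since $\theta>0$, we are in case (a).

We first show that $X$ is bounded near finite points. Suppose that a branch is unbounded near $E_0$. By Lemma 2, the corresponding exponent of $V$ is $-2/r$ with $r=3$ or $5$. By Lemma 1(ii), $u-E_0=\phi^{-2/r}K(1/\phi)$, so $X$ is locally a meromorphic function of $(u-E_0)^{r/2}$.

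The finite set of singular points of all branches of $X$ is therefore invariant under rotation by $2\pi/r$ about $E_0$. Its centroid is $E_0$, so there is no second point at which $X$ is unbounded. Any other singular points would occur in groups of $r\ge3$, each with $\theta_i>1/2$, contrary to Eq. (27). Thus $X$ is a Laurent polynomial in $(u-E_0)^{r/2}$. It cannot grow as $u^{1/n}$, a contradiction.

At each finite singular point we now have $0<\theta_i-1/2\le1/n<1$. So $V$ has a local exponent $n_i=1/(\theta_i-1/2)$, which lies in $\mathcal L$. If there were two such points, then $\theta_1+\theta_2\le\theta$ would give

$$\frac1n\ge\frac12+\frac1{n_1}+\frac1{n_2}.$$

This forces $1<n<2$, so $n=s-1$ with $2<s<3$, and $n_i\le2s$. The inequality then implies $s(s-1)\le2$, which is false.

Since $X$ is not a polynomial, it has exactly one finite singular point $E_0$. It is a finite sum with exponents in $[0,1/n]$. Lemma 1(i) allows only one non-Taylor term in this range. Hence $X=\phi_0+C(u-E_0)^{1/n}$, and $V$ is a pure power with $n\in\mathcal L$.

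### C. Growth at most linear

Suppose instead that all local exponents at infinity are at most one. By Lemma 1(iii) or Eq. (20),

$$V=V_0+V_1\phi+\sum_if_i.$$

Assume that $V$ is not linear, so that $s$ is not an integer. A circuit around $\phi_i$ multiplies $f_i$ by $e^{2\pi\mathrm is}\ne1$ and leaves the other terms unchanged. If $n$ is the largest exponent in any $f_i$, we can therefore choose a branch at infinity on which

$$\sum_if_i=\phi^nK(1/\phi),\qquad K(0)\ne0.$$

It follows that $n<1$. The smallest exponent in each $f_i$ is then a local exponent, and it lies in $\mathcal L$ by Lemma 2. Thus all exponents in the $f_i$ lie in $(-1,1)$, and a negative one equals $-2/3$ or $-2/5$.

**Nonzero linear term.** Rescale $u$ so that $u=\phi+g(\phi)$, with $g\sim C\phi^n$. Inversion gives

$$X=u-g(u)+g(u)g'(u)-\cdots.$$

The terms of order $p$ in $g$ have exponents at most $1-p(1-n)$. Lemma 1(i), applied to the term $u^n$, gives $n=\theta-1/2$.

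Unless $n=1/2$, the term $nC^2u^{2n-1}$ is the dominant non-Taylor term of a different class. Its exponent would have to be $-1/2-j$, which is impossible for the values of $n$ available. Therefore $n=1/2$ and $\theta=1$. We are in case (a), with $s=3/2$ or $5/2$.

For these $s$ the set $\mathcal L$ has no negative member. Every finite singular point of $X$ therefore has $\theta_i>1/2$, so there is exactly one. Lemma 1(i) then gives

$$X=\phi_0+C_1(u-E_0)^{1/2}+C_2(u-E_0),\qquad C_1\ne0.$$

Thus a branch of $V$ has a nondegenerate critical point at $\phi_0$.

Expand $I$ in powers of $\phi-\phi_0$ and $v$. Its lowest nonconstant part is an integral of the linearized equation, with coefficients in the field $\mathbb C(t^{1/3})$. The linearized equation reduces to Bessel's equation of order $h/2$, which here is $2$ or $2/3$.

Kolchin [16] proved that the differential Galois group of Bessel's equation is $\mathrm{SL}_2(\mathbb C)$ unless the order is half an odd integer. This group is connected, so a finite extension of $\mathbb C(t)$ does not change it. Our integral would be a nonconstant invariant polynomial on the two-dimensional solution space, and $\mathrm{SL}_2(\mathbb C)$ has none. Hence $V_1=0$.

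**A negative exponent.** Suppose that some $f_i$ contains $y^{-2/r}$, where $y=\phi-\phi_i$ and $r=3$ or $5$. The corresponding expansion of $X$ at $u=\infty$ has no logarithms, and it begins with $y\sim u^{-r/2}$. By Lemma 1(i), $y=u^{-r/2}K(1/u)$. So $V$ is locally a meromorphic function of $y^{2/r}$, on every branch.

This excludes the exponent $1-2/r$ from $f_i$. It also makes the sum of the other $f_{i'}$ even in $y$. Subtracting two branches that differ only in one $f_{i'}$ shows that this $f_{i'}$ is itself even in $y$. That is impossible, because its only finite singular point is $\phi_{i'}\ne\phi_i$. Thus $V-V_0$ is a single power, with exponent in $\mathcal L$.

**Positive exponents.** It remains to treat $f_i=c_i(\phi-\phi_i)^n$, with $0<n<1$ and $n\in\mathcal L$.

If $1/n=r$ is an integer, inversion at infinity gives a Laurent series in $(u-V_0)^{-r}$ with a simple pole. Lemma 1(i) forbids negative integer exponents in it. Hence $X=\phi_0+C(u-V_0)^r$.

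If $1/n$ is not an integer, then $X$ has the non-Taylor exponent $1/n$ both at a finite point $E_0$ and at infinity. Therefore $\theta_0=\theta>0$, and $E_0$ is the only zero of $P$. Then $X-\phi_0$ is a finite sum whose lowest and highest exponents both equal $1/n$. Again $V$ is a pure power.

Finally, if $V'\propto(\phi-\phi_0)^{n-1}$ is real and $n\ne1$, then $\phi_0=\phi-(n-1)V'/V''$ is real. This proves the theorem for $w_B<1$.

## VI. Exponential potentials

For $w_B=1$ we have $k=1$ and $h=0$. The equation at order $t^2$ in the expansion (8) is

$$(2+z\partial_\phi)R_1=V'c'(z).$$

Write $c'(z)=\sum_i\kappa_iz^i$, which is not zero. For large $M$, the coefficient of $z^M$ in $R_1$ must vanish, so

$$\sum_i\kappa_i\left(-\tfrac12\partial_\phi\right)^{M-i}V'=0.$$

This equation has constant coefficients. Hence $V'$ is an entire function of exponential type.

In case (c), Eq. (15) makes $V$ algebraic as well as entire. It is then a polynomial, and its growth makes it quadratic.

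In cases (a) and (b), Eqs. (12) and (14) give $\theta\le1/2$. By Lemma 1(i), no dominant non-Taylor exponent of $X$ is positive. A complex critical point of $V$ of order $n\ge2$ would produce the exponent $1/n$, so $V'$ has no zeros. Hadamard's factorization theorem now gives $V'=Ce^{-\lambda\phi}$, and $\lambda$ is real because $V$ is real.

Thus $V$ is linear or exponential. Conversely, $V=V_0e^{-\lambda\phi}$ has the integral [4]

$$I=\tfrac12(\lambda t\dot\phi-2)^2+\lambda^2t^2V.$$

This completes the proof of the theorem.

## VII. Discussion

For $w_B>-1/7$, the catalog of Ref. [4] contains every potential with a polynomial first integral. Apart from polynomials of degree at most two, the only examples in the standard backgrounds are

- $\phi^6$ for matter domination;
- $\phi^4$ and $\phi^{10}$ for radiation domination;
- the exponential for a stiff background.

The bound on $w_B$ is sharp, since $V\propto\phi^{1/2}$ has a cubic integral at $w_B=-1/7$.

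The theorem excludes integrals of every degree for many commonly used models. These include the axion potential $1-\cos\phi$, the early dark energy potential $(1-\cos\phi)^3$, and a sum of nonzero mass and quartic terms. They also include inverse power laws and exponentials during matter or radiation domination. No tuning of the parameters of these models can produce such an integral.

The result has two limitations. First, it concerns integrals polynomial in $\dot\phi$, and it does not exclude solutions in terms of higher transcendental functions. For example, the cosine potential with $w_B=1$ gives the radial sine-Gordon equation, a well-known form of Painlevé III. Second, it does not cover $w_B=-1$, where the friction is constant and a logarithmic potential has a quadratic integral [5].
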